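\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\VSP}{\underline{\mathrm{VSP}}}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\ext}[1]{\langle #1\rangle}
\DeclareMathOperator{\brk}{brk}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\smrk}{smrk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
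\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Border rank of polynomials in quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study forms of degree $2s$ in $n$ variables that are polynomials in $k$ linear or quadratic forms in disjoint sets of variables, one of which is a quadric of rank $m\geq2$. We prove that all of them have border rank at most $\binom{s+n-1}{s}$, provided that $k\leq3$ or that $m$ is large in terms of $k$ and $s$. Equality holds whenever the middle catalecticant is invertible, and some restriction on $k$ and $m$ is necessary. Powers of quadratic forms are the case $k=1$. For a non-degenerate ternary quadratic form and every $s\geq3$, we also classify the minimal border decompositions of the $s$-th power. They form the tangent developable of a rational normal curve of degree $(s+1)(s+2)$.
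\end{abstract}

\maketitle

\section*{Introduction}
\noindent
The \emph{border rank} $\brk f$ of a complex form $f$ is the least $r$ such that $f$ is a limit of sums of $r$ powers of linear forms. If $f$ has degree $2s$ in $n$ variables, it is at least the rank of the middle catalecticant, a square matrix of size
\[
T_{n,s}=\binom{s+n-1}{s}.
\]
This bound is usually far from the truth. For fixed $s$ it has order at most $n^s$, while a general form has border rank of order $n^{2s-1}$.

B.~Reznick showed in \cite{Rez92} that the middle catalecticant of $q_n^s$ is invertible, where
\[
q_n=x_1^2+\dots+x_n^2 .
\]
C.~Flavi proved in \cite{Fla23} that $\brk(q_3^s)=T_{3,s}$, by exhibiting one suitable ideal for each $s$. Later work went in two directions. C.~Flavi, J.~Jelisiejew and M.~Micha{\l}ek \cite{FJM24} obtained the value $T_{n,s}$ for \emph{twisted} powers of quadrics in any number of variables, in which the coefficients are divided by certain factorials. G.~Kapustka, M.~Kapustka and K.~Ranestad \cite{KKR24} studied the schemes of length $10$ apolar to $q_3^3$ and to $q_4^2$. They proved that the former are parametrized by the tangent developable of a rational normal curve of degree $20$.

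We strengthen the theorem of \cite{Fla23} in both directions. First, we replace the single form $q_3^s$ by whole linear spaces of forms, in any number of variables.

\begin{teoA}
Partition $x_1,\dots,x_n$ into $k$ sets. For each $i$, let $Q_i$ be a non-degenerate quadratic form in the $i$-th set or, if that set is a single variable, possibly the variable itself. Suppose that $Q_1$ is quadratic of rank $m\geq2$, and that
\[
k\leq3\qquad\text{or}\qquad m\geq m_0(k,s),
\]
where $m_0(k,s)$ is the explicit number \eqref{eq threshold}, a polynomial in $k$ for each $s$. Then every form $f\in\C[Q_1,\dots,Q_k]$ of degree $2s$ has border rank and smoothable rank at most $T_{n,s}$. If the middle catalecticant of $f$ is invertible, as it is for a general such $f$, then its border, smoothable and cactus ranks all equal $T_{n,s}$.
\end{teoA}

The result of \cite{Fla23} is the case $k=1$, $n=3$. For $k>1$ the theorem has the following consequences (Corollary~\ref{cor examples}). A sum of arbitrarily many powers
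\[
\sum_j\,(a_jQ_1+b_jQ_2+c_jQ_3)^s,\qquad a_j,b_j,c_j>0,
\]
has exactly the same border rank as one summand. Also, adding to $q_n^s$ the $2s$-th powers of any fixed number of real linear forms does not change its border rank, once $n$ is large.

Some hypothesis on $k$ and $m$ is needed. For $s\geq2$ and large $k$, no threshold of smaller order than $k^{2-1/s}$ can work (Remark~\ref{rem necessary}). We do not determine the optimal threshold, nor whether $k\leq3$ can be relaxed to $k\leq4$.

Second, we return to three variables and find all minimal border decompositions. In the border apolarity theory of W.~Buczy\'nska and J.~Buczy\'nski \cite{BB21}, these are the points of a projective variety $\VSP(f,\brk f)$, whose definition is recalled in Section~\ref{sec ternary}.

\begin{teoB}
For every $s\geq3$, the variety $\VSP(q_3^s,T_{3,s})$ is the tangent developable of a rational normal curve of degree $(s+1)(s+2)$. It parametrizes all schemes of length $T_{3,s}$ apolar to $q_3^s$. These form exactly two $\SO_3(\C)$-orbits, and none of them is reduced.
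\end{teoB}

The ideal found in \cite{Fla23} lies on the rational normal curve, and the case $s=3$ is the theorem of \cite{KKR24} mentioned above.

To prove Theorem A we use an apolar scheme supported at an isotropic point, as in \cite{Fla23} and \cite{FJM24}. The main task is to smooth it. After the preliminaries of Section~\ref{sec prelim}, we show in Section~\ref{sec orthogonal} that perturbing a three-term recurrence splits such a scheme into Gorenstein schemes of embedding dimension at most $k$. This suffices for $k\leq3$. For larger $k$ the pieces need not be smoothable, and in Section~\ref{sec squares} we choose a different deformation, which leaves enough points attached to each piece to make it smoothable. Theorems A and B are proved in Sections~\ref{sec border} and~\ref{sec ternary}.

\section{Preliminaries}\label{sec prelim}
\noindent
The ring $\cD=\C[y_1,\dots,y_n]$ acts on $\cR=\C[x_1,\dots,x_n]$ by differentiation, denoted by $\circ$. Let $f\in\cR_{2s}$, with $s\geq1$. Its annihilator is the \emph{apolar ideal} $f^\perp$, and its \emph{middle catalecticant} is the map $\Cat_f^s\colon\cD_s\to\cR_s$, $\phi\mapsto\phi\circ f$. We write $\lambda_f$ for the linear functional on $\cD$ that equals $\phi\mapsto\phi\circ f$ on $\cD_{2s}$ and vanishes in all other degrees.

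A finite scheme $Z\subset\PP^{n-1}$ is \emph{apolar} to $f$ if $I(Z)\subseteq f^\perp$, or equivalently if $\lambda_f$ vanishes on $I(Z)_{2s}$. The \emph{cactus rank} $\crk f$ is the least length of an apolar scheme. The \emph{smoothable rank} $\smrk f$ is the least length of a smoothable one. We have (see \cite{IK99,BB15})
\begin{equation}\label{eq ranks}
\rk\Cat_f^s\leq\brk f\leq\smrk f,\qquad \rk\Cat_f^s\leq\crk f\leq\smrk f.
\end{equation}
The form $q_n^s$ is a positive multiple of the average of $(a\cdot x)^{2s}$ over real unit vectors $a$. Hence $(\phi\psi)\circ q_n^s$ is a fixed positive multiple of $\int_{S^{n-1}}\phi\psi$ for $\phi,\psi\in\cD_s$, and the middle catalecticant of $q_n^s$ is positive definite.

Smoothability of a finite scheme does not depend on the embedding, is closed in flat families, and is preserved by disjoint unions (see \cite{BJ17}). For finite algebras, we write $A\dto A'$ if there is a finite flat family over the affine line with fiber $A$ at $0$ and all other fibers isomorphic to $A'$, or a chain of such families. If $A\dto A'$ and $A'$ is smoothable, then so is $A$. We need the following consequence of the Buchsbaum--Eisenbud structure theorem.

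\begin{teo}[{\cite[Proposition 2.5]{CN09}; see also \cite[Section 2.4]{CJN15}}]\label{teo codim3}
Every finite local Gorenstein $\C$-algebra of embedding dimension at most $3$ is smoothable.
\end{teo}

For a $\C$-algebra $P$ and a linear functional $\lambda$ on it, set
\[
P_\lambda=P/\{a\in P:\lambda(aP)=0\}.
\]
This does not change if we first divide $P$ by an ideal on which $\lambda$ vanishes. A \emph{Gorenstein pair} $(B,\lambda)$ is a finite local algebra $B$, or the zero ring, with a functional such that $B=B_\lambda$. If $b\in B$, then $B/(0:b)$ with the functional $a\mapsto\lambda(ba)$ is again a Gorenstein pair.

Let $P$ be a polynomial ring whose variables have positive integer degrees. We say that $\lambda$ \emph{has degree} $d$ if it vanishes on $P_j$ for $j\neq d$. Then $P_\lambda$ is a graded Gorenstein algebra whose components of degrees $j$ and $d-j$ are dual. If $\lambda\neq0$, its socle is the component of degree $d$.

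\begin{defn}
Let $C\neq\C$ be a finite local Gorenstein algebra, with maximal ideal $\mm$ and socle $\C\sigma$. For $M\geq0$ we set
\[
C^{\#M}=C\oplus\C w_1\oplus\dots\oplus\C w_M,\qquad \mm w_i=0,\qquad w_iw_j=\delta_{ij}\sigma .
\]
\end{defn}

Up to isomorphism this algebra does not depend on $\sigma$, and $(C^{\#M})^{\#1}=C^{\#(M+1)}$. If $(C,\lambda)$ is a Gorenstein pair, then so is $C^{\#M}$, with $\lambda(w_i)=0$. This is the familiar operation of adding $M$ squares of new variables to a dual generator (see e.g.\ \cite{CENR13}).

\section{Orthogonal polynomials and deformations}\label{sec orthogonal}
\noindent
All the deformations in this section come from changing the diagonal of a Jacobi matrix with entries in a finite algebra. For the classical facts on orthogonal polynomials, including the separation of variables on balls and spheres that we imitate, see \cite{DX14}.

\begin{lem}\label{lem jacobi}
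Let $(C,\lambda)$ be a nonzero Gorenstein pair with maximal ideal $\mm$, and let $\tau\in\mm$. Let $\nu$ be a symmetric probability measure on $[-1,1]$, with moments $\nu_j$, whose support has $\omega\leq\infty$ points. Let $A=C[z]_{\lambda'}$, where
\[
\lambda'(cz^{2j})=\nu_{2j}\,\lambda(c\tau^j),\qquad\lambda'(cz^{2j+1})=0\qquad(c\in C).
\]
\begin{enumerate}
\item There are polynomials $P_j$ in $\tau$ and $z$ such that $\sum_jc_jP_j$, with $c_j\in C$, vanishes in $A$ if and only if $\tau^jc_j=0$ for all $j<\omega$. They depend only on $\nu$, are monic of degree $j$ in $z$, and are homogeneous for $\deg z=1$, $\deg\tau=2$.
\item $A\dto\prod_{0\leq j<\omega}C/(0:\tau^j)$.
\item If $\omega=\infty$ and $\tau^e$ spans the socle of $C$ for some $e\geq1$, then
\[
A\dto C^{\#1}\times\prod_{0<j<e}C/(0:\tau^j).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The monic orthogonal polynomials of $\nu$ satisfy $p_0=1$, $p_1=z$ and $p_{j+1}=zp_j-b_jp_{j-1}$, with $b_j>0$ for $0<j<\omega$. If $\omega$ is finite, then $p_\omega$ vanishes on the support, and we continue the recurrence with $b_j=0$ for $j\geq\omega$. In all cases $\int p_ip_j\,d\nu=\delta_{ij}b_1\cdots b_j$. Define $P_0=1$, $P_1=z$ and
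\[
P_{j+1}=zP_j-b_j\tau P_{j-1}.
\]
By homogeneity, $\lambda'(cP_iP_j)=\delta_{ij}b_1\cdots b_j\,\lambda(c\tau^j)$. This proves (1), and gives a decomposition
\[
A=\bigoplus_{j<\omega}M_j,\qquad M_j=CP_j\simeq C/(0:\tau^j),
\]
which is orthogonal for the non-degenerate form $\lambda'(ab)$.

Choose numbers $d_j\in\C$. Let $D$ be the $C$-linear endomorphism of $A$ that multiplies $M_j$ by $d_j$, and consider the operator $z_\varepsilon=z+\varepsilon D$. We have $z_\varepsilon P_j\equiv P_{j+1}$ modulo $M_0+\dots+M_j$. Hence $1$ generates $A\otimes\C[\varepsilon]$ as a module over $C[\varepsilon,z]$, with $z$ acting as $z_\varepsilon$. This module is therefore a quotient ring of $C[\varepsilon,z]$, and it is free over $\C[\varepsilon]$. We obtain a flat family of $C$-algebras $A_\varepsilon$ with $A_0=A$. Every $A_\varepsilon$ is Gorenstein, because $C$ and $z_\varepsilon$ act by self-adjoint operators.

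Fix $\varepsilon\neq0$. The classes of the nonzero $P_j$ form a basis of $A/\mm A$, in which $z_\varepsilon$ is triangular with diagonal entries $\varepsilon d_j$. Thus the local factors of $A_\varepsilon$ correspond to the distinct values $d$ among these $d_j$. Let $\pi_d\in A_\varepsilon$ be the associated idempotents. Modulo $\mm$, the operator $\pi_d$ is a polynomial in $z_\varepsilon$. So it is triangular, with $j$-th diagonal entry $1$ if $d_j=d$ and $0$ otherwise. The $C$-linear endomorphism of $A$ that equals $\pi_{d_j}$ on $M_j$ is then unitriangular modulo $\mm$, hence bijective by Nakayama's lemma. It follows that
\begin{equation}\label{eq factors}
\pi_dA_\varepsilon\simeq\bigoplus_{d_j=d}M_j\qquad\text{as $C$-modules}.
\end{equation}
If only one index $j$ occurs, then the $C$-algebra $\pi_dA_\varepsilon$ is a cyclic module. It is then generated by its unit, so it is the algebra $C/(0:\tau^j)$. Taking $d_j=j$ proves (2).

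For (3), note that $M_e\simeq C/\mm$ and $M_j=0$ for $j>e$. Take $d_j=j$ for $j<e$ and $d_e=0$. It remains to identify the local Gorenstein algebra $C'=\pi_0A_\varepsilon$, which is isomorphic to $C\oplus C/\mm$ as a module by \eqref{eq factors}. It contains $C$ as a subalgebra of codimension one. The annihilator $J$ of $\mm$ in $C'$ is a two-dimensional ideal, which meets $C$ in its socle $\C\sigma$. It is a proper ideal, since $\mm\neq0$. Choose $w\in J\setminus C$, so that $C'=C\oplus\C w$. Multiplication by $w$ is nilpotent on $J$ and kills $\sigma$, so $w^2=a\sigma$ for some $a\in\C$. If $a$ were zero, $J$ would lie in the one-dimensional socle of $C'$. Hence $a\neq0$ and $C'\simeq C^{\#1}$.
\end{proof}

We now adjoin several coordinates of a point on a sphere. We write $(a)_j=a(a+1)\cdots(a+j-1)$.

\begin{defn}
Let $(B,\lambda)$ be a Gorenstein pair, let $t\in B$ be nilpotent, and let $0\leq r\leq m$ with $m\geq1$. Let $E_m\colon B[\xi_1,\dots,\xi_r]\to B$ be the $B$-linear map that kills every monomial with an odd exponent and satisfies
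\[
E_m(\xi^{2\alpha})=\frac{(\frac12)_{\alpha_1}\cdots(\frac12)_{\alpha_r}}{(\frac m2)_{|\alpha|}}\;t^{|\alpha|}.
\]
The \emph{spherical extension} of $B$ with respect to $t$ is
\[
B\ext{r,m}=B[\xi_1,\dots,\xi_r]_{\lambda E_m}.
\]
We also write $B^{(j)}=B/(0:t^j)$, with the functional $a\mapsto\lambda(t^ja)$.
\end{defn}

The formula for $E_m$ is the usual one for the average of a monomial over the sphere $\xi_1^2+\dots+\xi_m^2=t$. Since $t$ is nilpotent, so are the $\xi_i$ in $B\ext{r,m}$, which is therefore a Gorenstein pair. Clearly $B\ext{0,m}=B$. For $b\in B$ we have
\begin{equation}\label{eq commute}
B\ext{r,m}/(0:b)=\bigl(B/(0:b)\bigr)\ext{r,m},
\end{equation}
since both sides are defined by the functional $\phi\mapsto\lambda(bE_m\phi)$.

\begin{lem}\label{lem tower}
Let $B\neq0$ and $1\leq r\leq m$. Set $C=B\ext{r-1,m}$ and $\tau=t-\xi_1^2-\dots-\xi_{r-1}^2$. Let $\nu$ be the distribution of one coordinate on the unit sphere of $\R^{m-r+1}$, so that $\omega=\infty$ if $r<m$ and $\omega=2$ if $r=m$. Then the algebra $A$ of Lemma~\ref{lem jacobi} is $B\ext{r,m}$, with $z=\xi_r$. Moreover, as quotients of $B[\xi_1,\dots,\xi_{r-1}]$,
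\[
C/(0:\tau^j)=B^{(j)}\ext{r-1,m+2j}.
\]
\end{lem}

\begin{proof}
Put $c=(m-r+1)/2$, so that $\nu_{2j}=(\frac12)_j/(c)_j$. On the sphere we have $\tau=\xi_r^2+\dots+\xi_m^2$. The multinomial theorem for rising factorials therefore gives, for $\alpha=(\alpha_1,\dots,\alpha_{r-1})$,
\[
E_m(\xi^{2\alpha}\tau^j)=\frac{(\frac12)_{\alpha_1}\cdots(\frac12)_{\alpha_{r-1}}\,(c)_j}{(\frac m2)_{|\alpha|+j}}\;t^{|\alpha|+j}.
\]
Consequently, for every $\phi\in B[\xi_1,\dots,\xi_{r-1}]$,
\[
E_m(\phi\,\xi_r^{2j})=\nu_{2j}\,E_m(\phi\,\tau^j),\qquad
E_m(\phi\,\tau^j)=\frac{(c)_j}{(\frac m2)_j}\,t^jE_{m+2j}(\phi).
\]
These two identities give the two assertions.
\end{proof}

\begin{prop}\label{prop split}
We have $B\ext{r,m}\dto A'$, where $A'$ is a finite product of algebras of the form $B^{(j)}$.
\end{prop}

\begin{proof}
For $r\geq1$, Lemmas~\ref{lem jacobi}(2) and~\ref{lem tower} deform $B\ext{r,m}$ to a product of algebras $B^{(j)}\ext{r-1,m+2j}$. Since $(B^{(j)})^{(i)}=B^{(i+j)}$, the result follows by induction on $r$.
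\end{proof}

\section{Smoothability in many variables}\label{sec squares}
\noindent
We now show that, under a genericity assumption, $B\ext{r,m}$ is smoothable for large $r$, whether or not $B$ is. In this section $\cP$ is a polynomial ring in $k$ variables of positive integer degrees. We call a functional $\lambda$ of degree $2e$ on $\cP$ \emph{compressed} if $\cP\to\cP_\lambda$ is injective in degrees at most $e$.

\begin{lem}\label{lem squares}
Let $\lambda$ be compressed of degree $2e\geq2$, and let $C=\cP_\lambda$. Then $C^{\#M}$ is smoothable for every $M\geq\binom{k+2e}{2e}$.
\end{lem}

\begin{proof}
Let $d=\dim\cP_{\leq2e}$ and $R=\dim C+M$, so that $R>d$. Choose general points $a_1,\dots,a_R\in\C^k$. Any $d$ of them impose independent conditions on $\cP_{\leq2e}$. Hence the solutions $(c_1,\dots,c_R)$ of
\[
\sum_ic_i\,\phi(a_i)=\lambda(\phi)\qquad\text{for all }\phi\in\cP_{\leq2e}
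\]
form a nonempty affine space on which no $c_i$ is constant. Fix a solution with all $c_i\neq0$. It defines a functional $\mu$ on the algebra $S=\C^R$ of functions on the points, and the form $\mu(gh)$ is non-degenerate.

Let $F_j\subseteq S$ be the image of $\cP_{\leq j}$ for $j<e$, so that $F_j=0$ for $j<0$. For $j\geq e$, let $F_j=F_{2e-1-j}^\perp$. Since $\mu$ kills $\cP_{\leq2e-1}$, this is an increasing filtration, and $F_j$ contains the image of $\cP_{\leq j}$ for every $j$. Moreover $F_{2e}=S$, and $F_j^\perp=F_{2e-1-j}$ for every $j$.

We claim that $F_iF_j\subseteq F_{i+j}$. This is clear if $i,j<e$, and also if $i+j\geq2e$. Otherwise we may assume $0\leq i<e\leq j$. Then $F_iF_{2e-1-i-j}\subseteq F_{2e-1-j}=F_j^\perp$, so $F_iF_j$ is orthogonal to $F_{2e-1-i-j}$, as required.

The associated graded algebra $G=\bigoplus_j F_j/F_{j-1}$ is a flat limit of $S$ by the Rees construction, so it is smoothable. The functional $\mu$ induces a functional on $G_{2e}$ and perfect pairings $G_j\times G_{2e-j}\to\C$. The natural graded homomorphism $\cP\to G$ pulls this functional back to $\lambda$, and it is surjective in degrees less than $e$. Its kernel is therefore contained in that of $\cP\to C$. The two kernels are both zero in degrees at most $e$. They agree in degrees greater than $e$, by surjectivity in the complementary degrees. Thus $C\subseteq G$, and by duality $C_j=G_j$ for all $j\neq e$.

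Let $W$ be the orthogonal complement of $C_e$ in $G_e$. Then $G=C\oplus W$ and $\dim W=M$. For $i>0$, the space $C_iW$ is orthogonal to $G_{e-i}=C_{e-i}$, so it is zero. An orthonormal basis of $W$ now identifies $G$ with $C^{\#M}$.
\end{proof}

We define
\begin{equation}\label{eq threshold}
r_0=0,\qquad r_e=r_{e-1}+\binom{k+r_{e-1}+2e}{2e},\qquad m_0(k,s)=r_s+2.
\end{equation}

\begin{prop}\label{prop stable}
Let $t$ be a variable of $\cP$ of degree $2$. Let $\lambda$ be a functional of degree $2e$ such that $\lambda(t^j\,\cdot\,)$ is compressed of degree $2(e-j)$ for every $0\leq j\leq e$, and let $B=\cP_\lambda$. If $m>r\geq r_e$, then $B\ext{r,m}$ is smoothable.
\end{prop}

\begin{proof}
The hypothesis passes from $B$ to $B^{(j)}$, with $e-j$ in place of $e$. Give each $\xi_i$ degree $1$.

We first show, by induction on $r$ and for all $e$, that $\lambda E_m$ is compressed on $\cP[\xi_1,\dots,\xi_r]$ whenever $0\leq r<m$. For $r=0$ this is assumed. For $r\geq1$, write a homogeneous polynomial of degree at most $e$ as $\sum_j\phi_jP_j$, where $\phi_j\in\cP[\xi_1,\dots,\xi_{r-1}]$ has degree at most $e-j$. Suppose that it vanishes in $B\ext{r,m}$. By Lemmas~\ref{lem jacobi}(1) and~\ref{lem tower}, each $\phi_j$ vanishes in $B^{(j)}\ext{r-1,m+2j}$. So $\phi_j=0$ by induction.

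We now prove the proposition by induction on $e$. If $e=0$, then $B\ext{r,m}=\C$. Let $e\geq1$. We claim that, for all $1\leq r<m$ and $M\geq0$,
\begin{equation}\label{eq step}
B\ext{r,m}^{\#M}\dto B\ext{r-1,m}^{\#(M+1)}\times\prod_{0<j<e}B^{(j)}\ext{r-1,m+2j}.
\end{equation}
Take $C$, $\tau$, $\nu$ and $A=B\ext{r,m}$ as in Lemma~\ref{lem tower}. Since $B^{(e)}\neq0$, that lemma gives $\tau^e\neq0$. This element has degree $2e$, so it spans the socles of $C$, $A$ and $C^{\#M}$. Apply Lemma~\ref{lem jacobi} to $C^{\#M}$. As $\tau w_i=0$, we have $C^{\#M}/(0:\tau^j)=C/(0:\tau^j)$ for $j\geq1$. By part (1) of that lemma, the resulting algebra is $A\oplus\bigoplus_i\C w_i$ with $zw_i=0$, which is $A^{\#M}$. Part (3) now gives \eqref{eq step}.

For $r\geq r_e$, apply \eqref{eq step} repeatedly to the first factor, $r-r_{e-1}$ times in all, starting from $M=0$. Each factor that splits off is $B^{(j)}\ext{r',m+2j}$ with $j\geq1$ and $r'\geq r_{e-1}\geq r_{e-j}$, so it is smoothable by induction. The remaining factor is $B\ext{r_{e-1},m}^{\#(r-r_{e-1})}$. By the first part of the proof, $B\ext{r_{e-1},m}$ is defined by a compressed functional in $k+r_{e-1}$ variables. So this factor is smoothable by Lemma~\ref{lem squares} and \eqref{eq threshold}.
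\end{proof}

\section{Border rank in \texorpdfstring{$n$}{n} variables}\label{sec border}
\noindent
Let $Q_1,\dots,Q_k$ and $m\geq2$ be as in Theorem A. After a linear change of variables, each quadratic $Q_i$ is the sum of the squares of its $m_i$ variables, and $Q_1=q_m$. Let $W$ be the space of forms of degree $2s$ in $\C[Q_1,\dots,Q_k]$. It contains $q_n^s$, so its general element has invertible middle catalecticant. By \eqref{eq ranks}, Theorem A reduces to the following statement.

\begin{teo}\label{teo main}
If $k\leq3$ or $m\geq m_0(k,s)$, then $\smrk f\leq T_{n,s}$ for every $f\in W$.
\end{teo}

Set $u=y_1+\mathrm{i}y_2$ and $v=y_1-\mathrm{i}y_2$. The ring of invariants of $\SO_2(\C)$, acting on the first two variables, is the graded subring
\[
\cD'=\C[uv,y_3,\dots,y_n]\subset\cD .
\]
Setting $v=1$ identifies $\cD'$ with the coordinate ring of the chart $\{v\neq0\}\subset\PP^{n-1}$. Let $p$ be the origin of this chart. For an $\SO_2(\C)$-invariant form $f\in\cR_{2s}$, we put
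\[
A_f=(\cD')_{\lambda_f},\qquad Z_f=\Spec A_f\subset\{v\neq0\}.
\]
The scheme $Z_f$ is supported at $p$. It is an instance of the local apolar schemes of A.~Bernardi and K.~Ranestad \cite{BR13}.

\begin{lem}\label{lem local}
The scheme $Z_f$ is apolar to $f$ and has length at most $T_{n,s}$. The length is smaller than $T_{n,s}$ if $f^\perp\cap\cD'_s\neq0$.
\end{lem}

\begin{proof}
A monomial $u^av^by^\gamma$ of degree $2s$ restricts to the chart as the element $(uv)^ay^\gamma$ of $\cD'$, of degree $2s+a-b$. These two monomials coincide if $a=b$. Otherwise $\lambda_f$ kills both, the first by invariance and the second by degree. So $\lambda_f$ takes the same value on $\phi\in\cD_{2s}$ as on its restriction to the chart. In particular it kills $I(Z_f)_{2s}$.

By duality,
\[
\dim A_f=\dim(A_f)_s+2\sum_{j<s}\dim(A_f)_j\leq\dim\cD'_s+2\sum_{j<s}\dim\cD'_j .
\]
The right-hand side is $T_{n,s}$, because $\cD_s=\cD'_s\oplus\bigoplus_{j<s}\bigl(u^{s-j}\cD'_j\oplus v^{s-j}\cD'_j\bigr)$. A nonzero element of $f^\perp\cap\cD'_s$ makes the inequality strict.
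\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo main}]
Let $t_i=Q_i(y)$ and $\cP=\C[t_1,\dots,t_k]\subseteq\cD'$. Let $\lambda$ be the restriction of $\lambda_f$ to $\cP$, and let $B=\cP_\lambda$. As a $\cP$-algebra, $\cD'$ is generated by $y_3,\dots,y_m$ and by the variables of the quadratic $t_i$ with $i\geq2$. The functional $\lambda_f$ is unchanged by averaging over the real orthogonal groups of the quadratic $Q_i$. These averages are given by the maps $E_{m_i}$, with $t=t_i$. Therefore $A_f$ is obtained from $B$ by the spherical extension $\ext{m-2,m}$ with respect to $t_1$, followed by the extensions $\ext{m_i,m_i}$ with respect to the other quadratic $t_i$.

We undo the latter extensions one at a time, starting from the last, using Proposition~\ref{prop split} and \eqref{eq commute}. This deforms $A_f$ to a product of algebras
\begin{equation}\label{eq pieces}
\bigl(B/(0:b)\bigr)\ext{m-2,m},
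\end{equation}
where $b$ is a monomial of degree at most $2s$ in the quadratic $t_i$.

Suppose that $k\leq3$. By Proposition~\ref{prop split}, each algebra \eqref{eq pieces} deforms further to a product of algebras $B/(0:bt_1^j)$. These are local, Gorenstein and generated by at most three elements. By Theorem~\ref{teo codim3}, $Z_f$ is smoothable, and Lemma~\ref{lem local} concludes this case.

Suppose that $m\geq m_0(k,s)$. The map $f\mapsto\lambda$ is an isomorphism $W\to\cP_{2s}^*$, since it is injective and the dimensions agree. Let $U\subseteq W$ be the set where $\Cat_f^s$ is invertible and $\lambda(b\,\cdot\,)$ is compressed for every monomial $b$ of degree at most $2s$ in the quadratic $t_i$, including $t_1$. These are finitely many open conditions. The first holds for $q_n^s$. The others hold for the functional given on $\cP_{2s}$ by integration over $[0,1]^k$. Indeed, if $\deg b=2(s-e)$ and $0\neq\phi\in\cP_j$ with $j\leq e$, then the integral of $b\,\phi\bar\phi\,t_1^{e-j}$ is positive. Hence $U$ is dense.

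For $f\in U$, all the algebras \eqref{eq pieces} are smoothable by Proposition~\ref{prop stable}. So $Z_f$ is smoothable, and it has length exactly $T_{n,s}$ by Lemma~\ref{lem local} and \eqref{eq ranks}. Let $H$ be the projective variety of smoothable schemes of length $T_{n,s}$ supported at $p$. The pairs $(f,Z)\in W\times H$ such that $\lambda_f$ kills the ideal of $Z$ in $\cD'$ form a closed set. Its image in $W$ is closed and contains $U$, so it is all of $W$. For each such pair $Z$ contains $Z_f$, and hence is apolar to $f$.
\end{proof}

\begin{cor}\label{cor examples}
Let $c\geq0$. In \textup{(2)} and \textup{(3)}, assume either that $c\leq2$ and $n\geq c+2$, or that $n\geq c+m_0(c+1,s)$.
\begin{enumerate}
\item If $k=3$ and $Q_1,Q_2,Q_3$ are quadratic, then every nonempty finite sum $\sum_j(a_jQ_1+b_jQ_2+c_jQ_3)^s$ with $a_j,b_j,c_j>0$ has border rank $T_{n,s}$.
\item For any real linear forms $\ell_1,\dots,\ell_R$ in $x_1,\dots,x_c$, the form $q_n^s+\ell_1^{2s}+\dots+\ell_R^{2s}$ has border rank $T_{n,s}$.
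\item For any $q\in\cR_2$ and $\ell_1,\dots,\ell_c\in\cR_1$, every form of degree $2s$ in $\C[q,\ell_1,\dots,\ell_c]$ has border rank at most $T_{n,s}$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) and (2) the middle catalecticant is a sum of positive semidefinite matrices, at least one of which is definite. So Theorem A gives equality. In (2) we apply it to $x_{c+1}^2+\dots+x_n^2$ and $x_1,\dots,x_c$.

In (3), suppose first that $q,\ell_1,\dots,\ell_c$ are general. Completing squares gives coordinates in which $\C[q,\ell_1,\dots,\ell_c]=\C[q_{n-c},x_{n-c+1},\dots,x_n]$, and Theorem A applies. The remaining cases are limits of these.
\end{proof}

\begin{rem}\label{rem necessary}
By Lemma~\ref{lem local}, a general $f\in W$ has cactus rank $T_{n,s}$ for all $k$ and all $m\geq2$. The same is false for border rank. Let $Q_2,\dots,Q_k$ be variables, and put $c=k-1$. Setting the variables of $Q_1$ to zero turns a general $f\in W$ into a general form in $c$ variables. Counting parameters gives
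\[
\brk f\geq\frac1c\binom{2s+c-1}{2s}.
\]
For $s=m=2$ and $c=12$, the cactus rank is $105$ and the border rank is at least $114$. For fixed $s\geq2$ and large $k$, the inequality $\brk f\leq T_{m+c,s}$ forces $m\geq\gamma_sk^{2-1/s}$ for some constant $\gamma_s>0$. So the optimal threshold lies between two powers of $k$.
\end{rem}

\section{Border decompositions in three variables}\label{sec ternary}
\noindent
Now let $n=3$, $z=y_3$ and $N=T_{3,s}$. Let $\cV_s$ be the set of homogeneous ideals $I\subseteq(q_3^s)^\perp$ such that
\[
\dim(\cD/I)_j=\min\{\dim\cD_j,N\}\qquad\text{for all }j.
\]
It is a closed subset of a multigraded Hilbert scheme \cite{HS04}, hence projective, and we give it the reduced structure. By definition \cite{BB21}, $\VSP(q_3^s,N)$ consists of those $I\in\cV_s$ that are limits of ideals of $N$ distinct points.

Since $(q_3^s)^\perp_s=0$, every scheme apolar to $q_3^s$ has length at least $N$. If its length is $N$, then its ideal belongs to $\cV_s$. By \cite[Theorem 3.8]{Fla23}, $(q_3^s)^\perp_{s+1}$ is the space $\cH$ of harmonic forms of degree $s+1$. This is the irreducible $\SO_3(\C)$-module of dimension $2s+3$. We call $a\in\C^3$ \emph{isotropic} if $a\cdot a=0$. The following is the precise form of Theorem B.

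\begin{teo}\label{teo vsp}
Let $s\geq3$. Then $\VSP(q_3^s,N)=\cV_s$, and its points are the ideals of the following schemes:
\begin{enumerate}
\item for each point $p$ of the isotropic conic, one scheme of length $N$ supported at $p$;
\item for each such $p$ and each point $a\neq p$ of the tangent line at $p$, one scheme consisting of the reduced point $a$ and a scheme of length $N-1$ supported at $p$.
\end{enumerate}
The map $I\mapsto\bigwedge^{s+2}I_{s+1}$ identifies $\cV_s$ with the tangent developable of a rational normal curve of degree $2N$ in $\PP(\bigwedge^{s+2}\cH)$.
\end{teo}

We give $u,z,v$ the weights $1,0,-1$ for the torus $\SO_2(\C)$. The weights of $\cH$ are $-s-1,\dots,s+1$, each with multiplicity one.

\begin{lem}\label{lem saturated}
Every $I\in\cV_s$ is saturated and generated in degree $s+1$. Moreover $\VSP(q_3^s,N)=\cV_s$.
\end{lem}

\begin{proof}
Consider the condition that $\ell\cD_s+I_{s+1}=\cD_{s+1}$ for some $\ell\in\cD_1$. It is open and $\SO_3(\C)$-invariant. If it failed somewhere on $\cV_s$, it would fail at a Borel-fixed ideal, by the Borel fixed point theorem. For such an ideal, the $(s+2)$-dimensional space $I_{s+1}\subset\cH$ is spanned by the harmonic forms of weights $j=0,\dots,s+1$. Modulo $v$, the one of weight $j$ is a nonzero multiple of $u^jz^{s+1-j}$, by the explicit formulas in \cite[Section 4]{Fla23}. So the condition holds there with $\ell=v$, and hence it holds everywhere.

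Multiplication by $\ell$ from $(\cD/I)_j$ to $(\cD/I)_{j+1}$ is then surjective for $j\geq s$, hence bijective. It is injective for $j<s$. So $\ell$ is a nonzerodivisor and $I$ is saturated. Modulo $\ell$, the ideal $I$ is the $(s+1)$-th power of the maximal ideal, so $I$ is generated in degree $s+1$. Finally, the Hilbert scheme of $N$ points in $\PP^2$ is irreducible \cite{Fog68}. Hence every saturated ideal with this Hilbert function is a limit of ideals of distinct points \cite[Remark 4.7]{Man22}.
\end{proof}

We next use the reproducing kernel, a standard tool for spherical designs \cite{DGS77}. For $a\in\C^3$, define $K_a\in\cD_s$ by $(K_a\phi)\circ q_3^s=\phi(a)$ for all $\phi\in\cD_s$, and put $K(a,b)=K_a(b)$. By orthogonal invariance,
\[
K(a,b)=\sum_j\kappa_j\,(a\cdot b)^{s-2j}(a\cdot a)^j(b\cdot b)^j,\qquad\kappa_j\in\R.
\]
Let $\kappa(\theta)=\sum_j\kappa_j\theta^{s-2j}$. The catalecticant is positive definite, so $K(a,\bar a)>0$ for $a\neq0$. Taking $a$ isotropic gives $\kappa_0>0$, and taking $a$ real gives $\kappa(1)>0$. For reduced schemes, the next lemma recovers the first caliber property of \cite{Rez92,Fla24}.

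\begin{lem}\label{lem kernel}
Let $Z$ be a scheme of length $N$ apolar to $q_3^s$. Then $q_3^s$ induces a unique functional $\lambda$ on $H^0(\cO_Z(2s))$, and $\lambda(\phi\psi)$ is a non-degenerate form on $H^0(\cO_Z(s))$. For distinct points $a,b$ of $Z$ we have $K(a,b)=0$. The scheme $Z$ is reduced at $a$ if and only if $a$ is not isotropic. In that case the component of $\lambda$ at $a$ is $\phi\mapsto\phi(a)/K(a,a)$.
\end{lem}

\begin{proof}
Trivialize $\cO_Z(1)$ by a linear form vanishing nowhere on $Z$, and scale the points so that this form equals $1$ on them. The map $\cD_s\to H^0(\cO_Z)$ is injective, hence bijective. So $\cD_{2s}\to H^0(\cO_Z)$ is surjective, and the first assertion follows.

We have $\lambda(K_a\psi)=\psi(a)$ for all $\psi\in H^0(\cO_Z)$. Thus $K_a$ is nonzero and is killed by the maximal ideal of $a$. It therefore vanishes at the other points and spans the socle of $\cO_{Z,a}$. So $Z$ is reduced at $a$ exactly when $K(a,a)=\kappa(1)(a\cdot a)^s$ is nonzero. The last assertion follows from $\lambda(K_a)=1$.
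\end{proof}

The cases $s=3,4$ of the following lemma are in \cite{Fla24}.

\begin{lem}\label{lem reduced}
If $s\geq3$, no reduced scheme of length $N$ is apolar to $q_3^s$.
\end{lem}

\begin{proof}
Suppose that one is. By Lemma~\ref{lem kernel}, we can write $q_3^s=c\sum_{i=1}^N(a_i\cdot x)^{2s}$, with $c>0$, $a_i\cdot a_i=1$, and $\kappa(a_i\cdot a_j)=0$ for $i\neq j$.

Let $a$ be a real unit vector, and let $g$ be a polynomial of degree at most $s-2$ with the parity of $s$. On the unit sphere, $(1-(a\cdot y)^2)\,g(a\cdot y)$ agrees with an element of $\cD_s$ vanishing at $a$. Pairing it with $K_a$ gives
\[
\int_{-1}^1\kappa(\theta)g(\theta)(1-\theta^2)\,d\theta=0.
\]
By parity, this holds for all $g$ of degree less than $s$. So $\kappa$ is an orthogonal polynomial, and its roots are real.

Thus the symmetric matrix $\Gamma=(a_i\cdot a_j)$ is real. Applying the Laplace operator $s-1$ times to the decomposition gives $\sum_i(a_i\cdot x)^2=\frac N3q_3$, and so $\Gamma^2=\frac N3\Gamma$. As its trace is $N$, the matrix $\Gamma$ is positive semidefinite of rank $3$. It is therefore the Gram matrix of vectors $b_i\in\R^3$. Both families span $\C^3$, so they differ by an element of $\mathrm{O}_3(\C)$. Hence $q_3^s$ is a sum of $N$ powers of real linear forms. By \cite[Proposition 9.2]{Rez92}, which rests on the nonexistence theorems for tight spherical designs \cite{DGS77,BD79}, this is possible only for $s\leq2$.
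\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo vsp}]
By Lemma~\ref{lem saturated}, the points of $\cV_s$ are the apolar schemes $Z$ of length $N$. By Lemmas~\ref{lem reduced} and~\ref{lem kernel}, each $Z$ contains an isotropic point $p$. Since $K(p,a)=\kappa_0(p\cdot a)^s$, every other point of $Z$ lies on the tangent line at $p$. Such a point is not isotropic, so it is reduced. Two unit vectors $a,b$ on this line satisfy $a\cdot b=\pm1$, and so $K(a,b)\neq0$. Therefore the cycle of $Z$ is $Np$ or $(N-1)p+a$.

The group $\SO_3(\C)$ is transitive on the pairs $(p,a)$. We may thus take $p=\{u=z=0\}$ and $a=(0,0,1)$, both of which are fixed by the torus. Let $X_0,X_1\subseteq\cV_s$ be the fibers of the Hilbert--Chow morphism over these two cycles. They are projective and torus-invariant. We show that each is a single point. Put
\[
f_0=q_3^s,\qquad f_1=q_3^s-\frac{x_3^{2s}}{(2s)!\,K(a,a)}.
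\]
We have $K_a\in f_1^\perp\cap\cD'_s$. By Lemma~\ref{lem local}, the schemes $Z_0=Z_{f_0}$ and $Z_1=Z_{f_1}\sqcup\{a\}$ are apolar to $q_3^s$ and have length at most $N$, hence exactly $N$. So $Z_i\in X_i$.

Let $Z\in X_i$ be fixed by the torus. The functional $\lambda$ of Lemma~\ref{lem kernel} is unique, so it is torus-invariant, and so is its component $\lambda_p$ at $p$. Trivializing by $v^{2s}$, we regard $\lambda_p$ as a functional on $\C[u,z]$. By invariance it kills $u^\alpha z^\beta$ unless $2\alpha+\beta=2s$. The remaining monomials come from $\cD_{2s}$, where $\lambda_p$ agrees with $\lambda_{f_i}$ by Lemma~\ref{lem kernel}. Hence $\lambda_p=\lambda_{f_i}$ on the whole coordinate ring of the chart. By non-degeneracy, the component of $Z$ at $p$ is $Z_{f_i}$, so $Z=Z_i$. The closure of a non-trivial orbit of a one-dimensional torus acting linearly on a projective space contains two fixed points. Therefore $X_i=\{Z_i\}$.

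The ideals in $\cV_s$ are generated in degree $s+1$ and share one Hilbert function. So $I\mapsto I_{s+1}$ embeds $\cV_s$ in the Grassmannian, and it remains to find the Pl\"ucker vectors of $Z_0$ and $Z_1$. Let $I=I(Z_i)$. We pass from $\cD_s\simeq H^0(\cO_{Z_i}(s))$ to $(\cD/I)_{s+1}\simeq H^0(\cO_{Z_i}(s+1))$ by multiplying by $v$ at $p$ and, if $i=1$, by $z$ at $a$. The weights of each $\cD_j$ sum to zero. Hence the weights of $(\cD/I)_{s+1}$ sum to $-(N-i)$, and $\bigwedge^{s+2}I_{s+1}$ has weight $N-i$.

The highest weight of $\bigwedge^{s+2}\cH$ is $0+1+\dots+(s+1)=N$, and the weight spaces for $N$ and $N-1$ are one-dimensional. So both lie in the irreducible submodule of highest weight $N$, which is the space of binary forms of degree $2N$. In suitable variables $X,Y$, the two Pl\"ucker vectors are $X^{2N}$ and $X^{2N-1}Y$. The orbit of the first is the rational normal curve, and the orbit of the second is the rest of its tangent developable.
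\end{proof}

\end{document}
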